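\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{eple}[theorem]{Example}

\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CI}{{\cal I}}
\newcommand{\CJ}{{\cal J}}
\newcommand{\CU}{{\cal U}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\nonM}{\mathrm{non}({\cal M})}
\newcommand{\nonN}{\mathrm{non}({\cal N})}
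\newcommand{\covM}{\mathrm{cov}({\cal M})}

\title{Hurewicz mad families and splitting sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a maximal almost disjoint family whose Mathias forcing
preserves all unbounded families from any one of the assumptions
$\nonM=\omega_1$, $\nonN=\omega_1$ and $\gb=\gc$, and we show that such
families exist in Shelah's models of $\gd<\ga$. We also answer a
question of Brendle and Raghavan: $\gs_\omega=\omega_1$ does not imply
that there is a club-splitting sequence of length $\omega_1$. The
existence of Canjar or Hurewicz mad families in ZFC is not decided here.
\end{abstract}

\section{Introduction}

We study maximal almost disjoint (mad) families which their own Mathias
forcing destroys at little cost. A mad family is Canjar if this forcing
adds no dominating real, and Hurewicz if it keeps every unbounded family
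unbounded. Guzm\'an, Hru\v{s}\'ak and Mart\'{\i}nez \cite{ghm} asked
whether a Canjar mad family exists in ZFC; see also \cite{guz}. There is
one if $\ga<\gd$ or $\gd=\gc$ (\cite{crz}). Hurewicz mad families have
been obtained through the stronger Shelah--Stepr\=ans property, from
$\mathfrak{p}=\gc$ or $\diamondsuit(\gb)$ in \cite{bghr}, and from
$\gd=\omega_1$ in Pelayo G\'omez's solution \cite{pel} of Roitman's
problem. All these assumptions imply $\ga\leq\gd$.

We fall short of a ZFC construction, and give two new sufficient
conditions. The first (Theorem \ref{small}) is that $\omega_1$
partitions suffice to split all infinite sets; it holds as soon as one
of $\gd$, $\nonM$, $\nonN$ is $\omega_1$. The second (Theorem
\ref{chain}) holds if $\gb=\gc$, and also in Shelah's models of
$\gd<\ga$.

The first construction adds a closed set of members at each of
$\omega_1$ steps, as in \cite{bk}, \cite{rs} and \cite{br}. Brendle and
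Raghavan used a club-splitting sequence of partitions for this purpose.
They asked (\cite[Question 47]{br}) whether it is consistent that
$\gs_\omega=\omega_1$ while there is no club-splitting sequence of
length $\omega_1$. Example \ref{laver} shows that it is, and that our
hypothesis is strictly weaker than theirs. Example \ref{nosmall} shows
that the Hurewicz family cannot in general have size $\omega_1$.

We now fix the notation. Almost disjoint families are infinite families
of infinite subsets of $\omega$, and $\CI(\CA)$ is the ideal generated
by $\CA$ and the finite sets. Subsets of $\omega$ are identified with
points of $2^\omega$, and ``almost all'' means all but finitely many.
The usual cardinal invariants are as in \cite{bj}. A set $a$
{\em splits} $b$ if $b\cap a$ and $b\sm a$ are infinite, and
$\gs_\omega$ is the least size of a family such that any countably many
infinite sets are split by one of its members. A sequence
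$\la a_\delta:\delta<\omega_1\ra$ is {\em club-splitting} if for each
infinite $b$ the set of $\delta$ such that $a_\delta$ splits $b$
contains a club.

A family $X$ of nonempty finite subsets of $\omega$ is {\em positive}
for $\CA$ if each $B\in\CI(\CA)$ is disjoint from some $s\in X$. We call
$\CA$ {\em Canjar} if for every sequence $\la X_n:n\in\omega\ra$ of
positive families there are finite $Y_n\sub X_n$ with $\bigcup_nY_n$
positive. We call it {\em Hurewicz} if the finite sets $Y_n$ can be
chosen so that
\[ (\forall B\in\CI(\CA))(\forall^\infty n)(\exists s\in Y_n)\;
   s\cap B=\emptyset. \]
The forcing $\MM(\CA)$ consists of the pairs $(t,B)$ with $t$ finite and
$B\in\CI(\CA)$, where $(t',B')\leq(t,B)$ if $t\sub t'$, $B\sub B'$ and
$(t'\sm t)\cap B=\emptyset$. It is $\sigma$-centered and adds an
infinite set almost disjoint from all members of $\CA$. The next result
connects the two descriptions of our properties; we shall only use the
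combinatorial one.

\begin{prop}
(\cite{hm}, \cite{crz}) Let $\CA$ be an almost disjoint family.
\begin{enumerate}
\item $\CA$ is Canjar if and only if $\MM(\CA)$ adds no dominating real.
\item $\CA$ is Hurewicz if and only if $\MM(\CA)$ preserves every
unbounded family of the ground model.
\end{enumerate}
\end{prop}

\section{Hurewicz and Canjar families}

\begin{defn}\mbox{}
\begin{enumerate}
\item A function $\pi:\omega\to\omega$, viewed as a partition,
{\em splits} a set $b$ if it takes every value infinitely often on $b$.
\item A function $g:\omega\to\omega$ is {\em fast} if it is increasing
and $g(m)>m$ for all $m$. We then put $\hat g(m)=g^{m+1}(m)$, where the
exponent denotes iteration.
\item A set is {\em $g$-sparse} if $g(p)\leq m$ for any two of its
elements $p<m$.
\item A {\em forest} is a strict partial order $\prec$ on $\omega$,
contained in $<$, in which the predecessors of each point form a chain.
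A {\em branch} is an infinite chain closed under predecessors.
\item Given a sequence $\la X_n:n\in\omega\ra$ of families of finite
sets, an interval $[m,m')$ is {\em free} for a set $B$ if for each
$n\leq m$ there is an $s\in X_n$ with $s\sub[m,m')\sm B$.
\end{enumerate}
\end{defn}

If $g$ is fast then so is $\hat g$, and a $g$-sparse set has at most one
point in each interval $[m,g(m))$. The chains of a forest form a compact
set. The downward closure of an infinite chain is the unique branch
containing it, so distinct branches are almost disjoint.

We need three lemmas. The first will be used to verify the Hurewicz
property in both constructions.

\begin{lem}\label{gaps}
Let $g$ be fast and $r\in\omega$, and suppose that $[m,g(m))$ is free
for $B$ for almost all $m$. Then for almost all $m$, the interval
$[m,\hat g(m))$ is free for $B\cup C$ whenever $C$ has at most $r$
points in it.
\end{lem}

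\proof The interval is the disjoint union of the $m+1$ intervals
$[g^k(m),g^{k+1}(m))$, $k\leq m$. For large $m$ all of them are free for
$B$, and $C$ misses one of them. \qed

The second lemma lets each point of a set record the earlier ones in the
index of its piece. Spreading sets over a partition along almost
disjoint sets of indices is an old device; see for instance
\cite[Example 3.3]{laf}.

\begin{lem}\label{code}
For every $\pi:\omega\to\omega$ and every fast $f$ there is a forest,
all of whose chains are $f$-sparse, such that each set split by $\pi$
contains a branch.
\end{lem}

\proof Compose $\pi$ with a bijection onto $\omega^{<\omega}$ to get
$t:\omega\to\omega^{<\omega}$. Call $p$ the parent of $m$ if
$t(m)=t(p)\cat p$ and $f(p)\leq m$. A point has at most one parent, so
the transitive closure of this relation is a forest with $f$-sparse
chains. If $\pi$ splits $b$, choose $m_0\in b$ with $t(m_0)=\emptyset$,
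and then $m_{k+1}\in b$ with $t(m_{k+1})=t(m_k)\cat m_k$ and
$m_{k+1}\geq f(m_k)$. These points form a branch. \qed

The third lemma makes the branches of a forest almost disjoint from
those of countably many others. It is a variant of the ramification
argument for Ramsey's theorem. It places no condition on the given
forests, which is why no guessing principle will be needed.

\begin{lem}\label{thin}
Let $\prec$ and $\prec_i$, $i\in\omega$, be forests. There is a forest
$\prec^*$ contained in $\prec$ such that:
\begin{enumerate}
\item Each branch of $\prec^*$ has finite intersection with each chain
of each $\prec_i$.
\item Each branch of $\prec$ contains an infinite chain of $\prec^*$ or
of some $\prec_i$.
\end{enumerate}
\end{lem}

\proof By recursion on $m$ we define a finite sequence $\sigma(m)$.
Start with $\sigma=\emptyset$. Given $\sigma$ of length $j$, look for
the least $p$ such that
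\[ p\prec m,\qquad \sigma(p)=\sigma,\qquad
   (\forall i\leq j)\; p\not\prec_i m. \]
If there is one, replace $\sigma$ by $\sigma\cat p$ and repeat.
Otherwise stop and put $\sigma(m)=\sigma$. The points chosen are
distinct and smaller than $m$, so the process stops.

Let $p\prec^*m$ if $p$ occurs in $\sigma(m)$. If
$\sigma(m)=\la p_0,\dots,p_{k-1}\ra$, then
$\sigma(p_j)=\la p_0,\dots,p_{j-1}\ra$ for each $j<k$. Hence $\prec^*$
is a forest contained in $\prec$.

For 1, let $p_0<p_1<\cdots$ be a branch of $\prec^*$. Then
$\sigma(p_\ell)=\la p_0,\dots,p_{\ell-1}\ra$, so
$p_j\not\prec_i p_\ell$ whenever $i\leq j<\ell$. A chain of $\prec_i$
therefore contains at most $i+1$ of these points.

For 2, let $b$ be a branch of $\prec$; it is closed under
$\prec^*$-predecessors. If $m\mapsto\sigma(m)$ is finite-to-one on $b$,
then $(b,\prec^*)$ is finitely branching with finitely many roots, and
K\"onig's lemma gives an infinite chain. Otherwise this map has a
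constant value $\sigma$, say of length $j$, on an infinite $c\sub b$.
Let $p<m$ be in $c$. Then $p\prec m$ and $\sigma(p)=\sigma$, and yet the
process for $m$ stopped at $\sigma$. Thus $p\prec_i m$ for some
$i\leq j$. By Ramsey's theorem, $c$ contains an infinite chain of one
$\prec_i$. \qed

We can now give the first construction. The last case of its proof
follows the argument that $\gb$-scale sets are Hurewicz in all finite
powers (\cite{bs}, \cite{bt}), with compact sets in place of points.

\begin{theorem}\label{small}
Suppose that there are functions $\pi_\alpha:\omega\to\omega$,
$\alpha<\omega_1$, such that every infinite set is split by one of them.
Then there is a Hurewicz mad family.
\end{theorem}

\proof Fix a $\leq^*$-increasing sequence
$\la f_\alpha:\alpha<\omega_1\ra$ of fast functions with
$f_\alpha(m)>2m$, and take it unbounded if $\gb=\omega_1$. We define
forests $\prec^*_\alpha$ by recursion. At stage $\alpha$, apply Lemma
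\ref{code} to $\pi_\alpha$ and $f_\alpha$. Then apply Lemma \ref{thin}
to the resulting forest and to a list of the $\prec^*_\beta$,
$\beta<\alpha$, padded if necessary with empty orders. Call the chains
of $\prec^*_\alpha$ the $\alpha$-chains; they are $f_\alpha$-sparse.

Let $\CA$ consist of all branches of all the $\prec^*_\alpha$. They are
pairwise almost disjoint by part 1 of Lemma \ref{thin}. A set split by
$\pi_\alpha$ contains, by part 2, an infinite $\beta$-chain for some
$\beta\leq\alpha$. So every infinite set has infinite intersection with
a member of $\CA$. As the members have density zero, $\CA$ is infinite,
and it is a mad family. Singletons and subsets of chains are chains, so
$\CI(\CA)$ is exactly the set of finite unions of chains.

Now fix positive families $X_n$, $n\in\omega$. For a finite sequence
$u=\la\beta_0,\dots,\beta_r\ra$ of countable ordinals, let
\[ K_u=\{C_0\cup\dots\cup C_r:\mbox{ each $C_\ell$ is a
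   $\beta_\ell$-chain}\}. \]
This is a compact subset of $\CI(\CA)$. Given $m$ and $B\in K_u$,
positivity applied to $B\cup m$ shows that some interval $[m,m')$ is
free for $B$, and this is an open condition on $B$. By compactness there
is a function $h_u$ such that $[m,h_u(m))$ is free for every $B\in K_u$
and every $m$.

\medskip
\noi{\bf Case 1: ($\gb>\omega_1$)} Choose $g$ with $h_u\leq^*g$ for all
$u$. The sets $Y_n=\{s\in X_n:s\sub g(n)\}$ are as required.

\medskip
\noi{\bf Case 2: ($\gb=\omega_1$)} Let $\alpha_0=1$. Given $\alpha_k$,
choose a fast $g_k$ with $h_u\leq^*g_k$ for the countably many $u$ whose
entries are below $\alpha_k$. Then choose $\alpha_{k+1}>\alpha_k$ such
that
\[ E_k=\{m:\hat g_k(m)\leq f_{\alpha_{k+1}}(m)\} \]
is infinite. Put $\alpha=\sup_k\alpha_k$, $m_{k,n}=\min(E_k\sm n)$, and
\[ Y_n=\{s\in X_n:(\exists k\leq n)\; s\sub\hat g_k(m_{k,n})\}. \]

Write a given member of $\CI(\CA)$ as $B\cup C$, where $B\in K_u$ for
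some $u$ with entries below some $\alpha_k$, and $C$ is a union of $r$
chains with indices at least $\alpha$. For each such index $\beta$ we
have $\hat g_k(m)\leq f_\beta(m)$ for almost all $m\in E_k$. Hence $C$
has at most $r$ points in $[m,\hat g_k(m))$ for almost all $m\in E_k$.
By Lemma \ref{gaps}, the interval $[m_{k,n},\hat g_k(m_{k,n}))$ is free
for $B\cup C$ for almost all $n$. Since $n\leq m_{k,n}$, the set
$B\cup C$ misses an element of $Y_n$ for almost all $n$. \qed

The hypothesis holds if one of $\gd$, $\nonM$, $\nonN$ is $\omega_1$.
Indeed, the functions splitting a given infinite set form a comeager
subset of $\omega^\omega$. They also have measure one for the product
measure in which the value $j$ has probability $2^{-j-1}$. If
$\gd=\omega_1$, take $\omega_1$ interval partitions such that each
infinite set meets almost all intervals of one of them, and label the
intervals of each so that every label occurs infinitely often.

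The second construction makes no assumption on the size of the
invariants. A {\em Turing ideal} is a nonempty set of reals containing
everything computable from finitely many of its members; we code
functions and sequences of families of finite sets by reals. The use of
an ultrafilter in part 1 comes from the proof for $\gd=\gc$ in
\cite{crz}.

\begin{theorem}\label{chain}
Suppose that the set of reals is the union of an increasing sequence
$\la R_\alpha:\alpha<\delta\ra$ of Turing ideals.
\begin{enumerate}
\item If no $R_\alpha\cap\omega^\omega$ is dominating, there is a Canjar
mad family.
\item If every $R_\alpha\cap\omega^\omega$ is bounded, there is a
Hurewicz mad family.
\end{enumerate}
\end{theorem}

\proof Choose fast functions $g_\alpha$ such that for each
$h\in R_\alpha$ the set $\{m:h(m)<g_\alpha(m)\}$ is infinite in part 1,
and cofinite in part 2. Since $g_\alpha\notin R_\alpha$, the ordinal
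$\delta$ is a limit. Passing to a cofinal subsequence, we may assume
that $g_\alpha\in R_{\alpha+1}$.

In each part we shall specify families $\CJ_\alpha$ such that every
infinite set $b$ has an infinite subset in $\CJ_\alpha$ computable from
$b$ and $g_\alpha$. Let $\CA_0$ be a computable partition of $\omega$
into infinitely many infinite sets. Let $\CA_{\alpha+1}$ be maximal
among the almost disjoint families obtained by adding members of
$\CJ_\alpha\cap R_{\alpha+1}$ to $\CA_\alpha$, and take unions at
limits. Then $\CA_\alpha\sub R_\alpha$, and
$\CA=\bigcup_\alpha\CA_\alpha$ is mad.

Suppose that $\la X_n:n\in\omega\ra\in R_\alpha$ consists of families
positive for $\CA_\alpha$, and let $B\in\CI(\CA_\alpha)$. Enlarging $B$,
we may assume that it is in $R_\alpha$. The least $m'$ such that
$[m,m')$ is free for $B$ can be found by search, and therefore
\[ \mbox{for some $h\in R_\alpha$, every interval $[m,h(m))$ is free
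   for $B$.} \tag{$*$} \]

\noi{\bf Part 1:} The sets $\{m:h(m)<g_\alpha(m)\}$, $h\in R_\alpha$,
are infinite and closed under finite intersections. Let $\CU_\alpha$ be
a nonprincipal ultrafilter containing them, and define the ideal
\[ \CJ_\alpha=\{C:\{m:C\cap[m,g_\alpha(m))=\emptyset\}\in\CU_\alpha\}. \]
Given an infinite $b$, compute an infinite $g_\alpha$-sparse subset and
divide its elements alternately into two sets. No interval
$[m,g_\alpha(m))$ meets both, so one of them is in $\CJ_\alpha$.

\medskip
\noi{\bf Claim:} If $\la X_n:n\in\omega\ra\in R_\alpha$ consists of
families positive for $\CA_\alpha$, then
\[ Y=\bigcup_n\,\{s\in X_n:s\sub[n,g_\alpha(n))\} \]
belongs to $R_{\alpha+1}$ and is positive for $\CA_{\alpha+1}$.

\medskip
The family $Y$ is computable from the sequence and $g_\alpha$. A member
of $\CI(\CA_{\alpha+1})$ is contained in some $B\cup C$ with
$B\in\CI(\CA_\alpha)$ and $C\in\CJ_\alpha$. By $(*)$, for
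$\CU_\alpha$-many $n$ the interval $[n,g_\alpha(n))$ is free for $B$ and
misses $C$. This proves the claim.

Applied to constant sequences, the claim shows by induction that a
family in $R_\beta$ which is positive for $\CA_\beta$ is positive for
$\CA$. Now any sequence of families positive for $\CA$ lies in some
$R_\alpha$, and the corresponding $Y$ is then positive for $\CA$. So
$\CA$ is Canjar.

\medskip
\noi{\bf Part 2:} Let $\CJ_\alpha$ consist of the $\hat g_\alpha$-sparse
sets. If $\alpha<\beta$, then $\hat g_\alpha\in R_\beta$ and so
$\hat g_\alpha\leq^*g_\beta\leq\hat g_\beta$. Given a sequence
$\la X_n:n\in\omega\ra\in R_\alpha$ of families positive for $\CA$, put
\[ Y_n=\{s\in X_n:s\sub\hat g_\alpha(n)\}. \]
A member of $\CI(\CA)$ is contained in some $B\cup C$, where
$B\in\CI(\CA_\alpha)$ and $C$ is a union of $r$ members of
$\CA\sm\CA_\alpha$. For almost all $n$, the interval $[n,g_\alpha(n))$
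is free for $B$ by $(*)$, and $C$ has at most $r$ points in
$[n,\hat g_\alpha(n))$. By Lemma \ref{gaps}, $B\cup C$ misses an element
of $Y_n$ for almost all $n$. \qed

\section{Examples}

We first apply Theorem \ref{chain}, and then examine the hypothesis and
the conclusion of Theorem \ref{small}.

\begin{eple}
($\gb=\gc$) A Hurewicz mad family.
\end{eple}

Enumerate the reals in type $\gc$, and let $R_\alpha$ be the Turing
ideal generated by the first $\alpha$ of them. It has size less than
$\gb$, so part 2 of Theorem \ref{chain} applies. Under $\gd=\gc$, the
same ideals and part 1 give back the result of \cite{crz}. \qed

\begin{eple}
A model of $\gd<\ga$ with a Hurewicz mad family.
\end{eple}

Shelah \cite{sh} obtains $\gb=\gd=\mu<\ga$ in two ways, by ultrapowers
and by a template. In both, the ccc forcing is the union of an
increasing chain of complete subforcings, of regular uncountable length
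$\mu$, and a dominating real is added over each intermediate extension.
The reals of these extensions satisfy part 2 of Theorem \ref{chain}.

In the same way, part 1 gives a Canjar mad family after any finite
support iteration of nontrivial ccc forcings whose length has
uncountable cofinality, since Cohen reals are added cofinally often.
\qed

\begin{eple}\label{laver}
A model in which $\gs_\omega=\omega_1$ and the hypothesis of Theorem
\ref{small} holds, but there is no club-splitting sequence of length
$\omega_1$.
\end{eple}

Take the Laver model, given by the countable support iteration of Laver
forcing of length $\omega_2$ over a model of CH, and write $V_\alpha$
for the intermediate models. Judah and Shelah \cite{js} proved that
$\nonN=\omega_1$ there. This gives the hypothesis of Theorem
\ref{small}. It also gives $\gs_\omega=\omega_1$, as the sets splitting
countably many given infinite sets have measure one.

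For a Laver tree $T$ and $u\in T$, let $T_u$ be the subtree of nodes
comparable with $u$. We use the following standard fact (see
\cite[Section 7.3]{bj}). If $D$ is dense open, then $T$ has a Laver
subtree $T'$ with the same stem such that every branch of $T'$ passes
through a node $u$ with $T'_u\in D$. Say that such a $T'$ {\em captures}
$D$. The next lemma is a variant of Dow's argument \cite{dow} that Laver
forcing preserves $\omega$-splitting families.

\begin{lem}\label{inside}
Let $N$ be a countable elementary submodel of a large $H(\theta)$, let
$T\in N$ be a Laver tree, and let $a$ split all infinite subsets of
$\omega$ in $N$. Then some $N$-generic $S\leq T$ forces that the range
of the Laver real is almost contained in $a$.
\end{lem}

\proof List the dense open sets in $N$ as $\la D_n:n\in\omega\ra$, and
let $t_0$ be the stem of $T$. We build $S$ level by level from $t_0$,
attaching to each node $t$ of length $|t_0|+n$ a Laver tree $T^t\in N$
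with stem $t$ which captures $D_n$. Begin with $T^{t_0}\sub T$. Given
$T^t$, let the immediate successors of $t$ in $S$ be the nodes
$t\cat m\in T^t$ with $m\in a$. There are infinitely many, because
$\{m:t\cat m\in T^t\}$ is an infinite set in $N$. For each of them
choose $T^{t\cat m}\sub(T^t)_{t\cat m}$ in $N$ as required.

Then $S\sub T$ is a Laver tree, all its values beyond $t_0$ are in $a$,
and $S_t\sub T^t$ for all $t\in S$ extending $t_0$. Given $S'\leq S$ and
$n$, take a branch of $S'$ and its node $t$ of length $|t_0|+n$. This
branch belongs to $T^t$, so it passes through a node $u$ with
$(T^t)_u\in D_n\cap N$. For a node $v$ of the branch beyond $t$ and $u$
we have $S'_v\sub(T^t)_u$. Thus $D_n\cap N$ is predense below $S$. \qed

Suppose now that $\la a_\delta:\delta<\omega_1\ra$ is club-splitting in
the Laver model. It belongs to some $V_\alpha$ with $\alpha<\omega_2$.
The rest of the iteration is proper and preserves stationary subsets of
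$\omega_1$, so the sequence is club-splitting in $V_\alpha$ as well. Let
$b$ be the range of the next Laver real, an infinite set, and let
\[ E=\{\delta<\omega_1:b\sub^*a_\delta\}. \]

In $V_\alpha$, fix a Laver tree $T$ and a name $\dot C$ for a club.
Choose a countable $N\prec H(\theta)$ containing them and the sequence,
and put $\delta=N\cap\omega_1$. Since $\delta$ lies in every club of
$\omega_1$ belonging to $N$, the set $a_\delta$ splits all infinite sets
in $N$. Lemma \ref{inside} gives $S\leq T$ forcing
$\delta\in\dot C\cap\dot E$. Hence $E$ is stationary in $V_{\alpha+1}$,
and it remains so in the final model. No $a_\delta$ with $\delta\in E$
splits $b$, a contradiction. \qed

\begin{eple}\label{nosmall}
A model of $\nonM=\omega_1$ with no Hurewicz mad family of size
$\omega_1$.
\end{eple}

The corresponding statement for the smaller class of Shelah--Stepr\=ans
families is proved in \cite{bghr}. Our argument combines the Hurewicz
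and Rothberger properties, as is done for sets of reals in \cite{nsw}.

Let $v=\la v_n:n\in\omega\ra$ be a sequence of finite binary words. Say
that $c\in2^\omega$ {\em matches} $v$ if $(c\res n)\cat v_n\sub c$ for
infinitely many $n$. The reals matching $v$ form a comeager set, and
every comeager set contains one of this form. Call a forcing {\em good}
if for each name $\dot v$ there is a comeager set of ground model reals
each of which is forced to match $\dot v$. Cohen forcing is good. Finite
support iterations of good ccc forcings are good (\cite{js},
\cite[Section 6.4]{bj}), and hence keep the ground model reals
non-meager.

A {\em system} for $\CA$ consists of positive families $X_k$,
$k\in\omega$, together with words $w(k,s)$ for $s\in X_k$. A sequence
$v$ {\em answers} the system if for each $B\in\CI(\CA)$ and almost all
$n$ there are $k\geq n$ and $s\in X_k$ such that $s\cap B=\emptyset$ and
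$w(k,s)$ occurs in $v_n$ starting at position $k-n$. Both notions are
absolute between transitive models containing $\CA$.

\begin{lem}\label{answer}
Let $\CA$ be an almost disjoint family.
\begin{enumerate}
\item If $\CA$ is Hurewicz and $|\CA|<\covM$, then every system for
$\CA$ has an answer.
\item If every system for $\CA$ has an answer, then $\MM(\CA)$ is good.
\end{enumerate}
\end{lem}

\proof For 1, fix $n$ and consider the countable tree of finite
sequences of pairs $(k_i,s_i)$ with
\[ k_0=n,\qquad s_i\in X_{k_i},\qquad k_{i+1}=k_i+|w(k_i,s_i)|. \]
For each $B\in\CI(\CA)$, the sequences in which some $s_i$ misses $B$
are dense. The ideal has a cofinal subset of size less than $\covM$, so
there is an infinite path for which $Z_n=\{s_i:i\in\omega\}$ is
positive. Apply the Hurewicz property to get finite $Y_n\sub Z_n$. Let
$v_n$ be the concatenation of the words $w(k_i,s_i)$ along an initial
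segment of the path which exhausts $Y_n$. Then $v$ is an answer.

For 2, fix a name $\dot v$ and a finite set $t$. Let $X_k$ consist of
the nonempty finite $s$ such that some condition $(t\cup s,B')$ decides
$\dot v_k$, and let $w(k,s)$ be the value decided. This value is unique,
since conditions with the same first coordinate are compatible. Each
$X_k$ is positive, because any $(t,B)$ has an extension which decides
$\dot v_k$ and has a strictly larger first coordinate. Let $v^t$ answer
this system.

The reals $c$ matching all the $v^t$ form a comeager set. Take such a
$c$, a condition $(t,B)$ and $n_0\in\omega$. There are $k\geq n_0$ and
$s\in X_k$, in the system for $t$, with $s\cap B=\emptyset$ and
$(c\res k)\cat w(k,s)\sub c$. If $(t\cup s,B')$ decides $\dot v_k$, then
$(t\cup s,B\cup B')$ extends $(t,B)$ and forces
$(c\res k)\cat\dot v_k\sub c$. So $c$ is forced to match $\dot v$. \qed

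Now start with GCH, and divide the ordinals below $\omega_2$ of
cofinality $\omega_1$ into $\omega_2$ stationary sets. Perform a finite
support iteration of length $\omega_2$, with intermediate models
$V_\gamma$. Use a bookkeeping which presents each almost disjoint family
of size $\omega_1$ at all sufficiently large stages of one of these
stationary sets. If $\CA$ is presented at stage $\gamma$ and every
system for $\CA$ in $V_\gamma$ has an answer there, force with
$\MM(\CA)$. At all other stages add a Cohen real. By Lemma \ref{answer}
the iterands are good, so the final model satisfies $\nonM=\omega_1$ and
$\covM=\gc=\omega_2$.

Let $\CA$ be a Hurewicz almost disjoint family of size $\omega_1$ in the
final model. By Lemma \ref{answer}, all its systems have answers. The
intermediate models satisfy CH and the iteration is ccc. So there is a
ground model club such that, for each $\gamma$ of cofinality $\omega_1$
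in it, $\CA\in V_\gamma$ and every system for $\CA$ in $V_\gamma$ has an
answer in $V_\gamma$. At one such stage we forced with $\MM(\CA)$, and
therefore $\CA$ is not maximal. \qed

\section{Conclusion}

The problem we started from is still open.

\medskip
\noi{\bf Question 1:} Is there a Canjar mad family in ZFC?

\medskip
A counterexample must satisfy $\omega_2\leq\gd\leq\ga$ and $\gd<\gc$,
with $\nonM$ and $\nonN$ both larger than $\omega_1$. By Theorem
\ref{chain}, its reals cannot be an increasing union of non-dominating
Turing ideals.

For the stronger property even $\gc=\omega_2$ is not understood. Our
results leave only the case where $\gb=\omega_1$ and $\omega_1$
partitions do not suffice to split all infinite sets. In particular, we
do not know the answers to the following.

\medskip
\noi{\bf Question 2:} Does $\gb=\gs=\omega_1$ imply that there is a
Hurewicz mad family?

\medskip
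\noi{\bf Question 3:} Is it consistent with $\gb<\gs$ that there is
none?

\end{document}
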